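\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newcommand{\IB}{\mathbb{B}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ro}{\varrho}
\newcommand{\cEpm}{\mathcal{E}_{p,\sigma}^{m}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\vol}{\mathrm{vol}}

\title{Random sections of $\ell_p$-ellipsoids and volumes of Gaussian images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, from first principles, of the upper bound of Hinrichs, Prochno and Sonnleitner on the circumradius of a random section of an $\ell_p$-ellipsoid. The idea is to append one row to the Gaussian matrix which defines the section. Polar integration then bounds a high moment of the circumradius by the mean volume of the image of the body, and this volume is easy to estimate. The argument replaces Gordon's escape theorem and uses no comparison or contraction principle, no concentration of measure and no nets. It covers $1\le p\le\infty$ in a slightly sharper form, from which the bound for $0<p\le 1$ follows without the restricted isometry property.
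\end{abstract}

\section{Introduction and main results}

Random subspaces have served to produce small sections of convex bodies since the work of Kashin \cite{Ka1977} and of Garnaev and Gluskin \cite{GG1984} on the cross-polytope. For general bodies the standard tool is Milman's low $M^*$-estimate \cite{Mil85}, which bounds the radius of a random section in terms of the mean width. Its optimal order is due to Pajor and Tomczak-Jaegermann \cite{PT1986}, and precise constants come from Gordon's theorem on escape through a mesh \cite{Gor88}.

In information-based complexity, the same radius measures how well a vector can be recovered from Gaussian measurements. From this point of view, ellipsoids were investigated by Hinrichs, Krieg, Novak, Prochno and Ullrich \cite{HKNPU}, and $\ell_p$-ellipsoids by Hinrichs, Prochno and Sonnleitner \cite{HPS}. The dichotomy conjectured in \cite{HPS} was recently established by Gu\'edon, Litvak, Tatarko and Vritsiou \cite{GLTV}. They also found a new upper bound, which is incomparable with the low $M^*$-estimate and which they use alongside it. The purpose of this note is to prove the main result of \cite{HPS} by elementary means.

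\subsection{Radii of random sections and notation}

For $0<p\le\infty$ and $\sigma_1\ge\dots\ge\sigma_m>0$, consider the $\ell_p$-ellipsoid
\[
\cEpm:=\big\{x\in\IR^m:\|(x_j/\sigma_j)_{j=1}^m\|_p\le 1\big\}.
\]
If all semiaxes equal one, this is the unit ball $\IB_p^m$. Let $1\le n<m$ and let $G_{n,m}$ be an $n\times m$ matrix with independent standard Gaussian entries. For a compact set $K\subset\IR^m$ containing the origin, put
\[
\rad_q(K,G_{n,m}):=\max\{\|x\|_q: x\in K\cap\ker G_{n,m}\}
\quad\text{and}\quad \rad:=\rad_2.
\]
The conjugate exponent of $p\ge 1$ is $p^*$. The notation $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$, any dependence on parameters being shown by subscripts, and $a\asymp b$ means $a\lesssim b\lesssim a$. Throughout, $g=(g_j)$ is a standard Gaussian vector of the appropriate dimension and $\gamma_t:=(\IE|g_1|^t)^{1/t}$. By Stirling's formula, $\gamma_t\asymp\sqrt t$ for $t\ge1$.

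\subsection{Upper bounds for random sections -- the statements}

For $1\le k<m$, we measure the semiaxes beyond the $k$-th by
\begin{equation}\label{eq:Sk}
S_k:=
\begin{cases}
\max\limits_{k<j\le m}\sigma_j\sqrt{\log(j/k)} &:\,p=1,\\[2mm]
\sqrt{p^*}\,\Big(\sum\limits_{j=k+1}^m\sigma_j^{p^*}\Big)^{1/p^*} &:\,1<p\le\infty.
\end{cases}
\end{equation}

\begin{thmalpha}\label{thm:A}
There are absolute constants $c\in(0,1)$ and $c_1\ge 1$ with the following property. If $1\le p\le\infty$, $1\le n<m$ and $k=\lceil cn\rceil$, then
\[
\rad(\cEpm,G_{n,m})\lesssim n^{-1/2}S_k
\]
with probability at least $1-c_1\ee^{-n}$.
\end{thmalpha}

This contains the main theorem of \cite{HPS}. There, $\log(j)+1$ stands in place of $\log(j/k)$, and the sum starts at an index of order $n/p^*$. Both changes only enlarge the bound.

The second bound of \cite{HPS} concerns $0<p\le1$. We prove it in the general form given in Section 3 of that paper.

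\begin{thmalpha}\label{thm:B}
There is an absolute constant $D$ with the following property. Let $0<p\le1$, $p<q\le2$, $\lambda>0$ and $\sigma_j=j^{-\lambda}$. If $1\le n<m$ and $n\ge D\log(\ee m/n)$, then
\[
\rad_q(\cEpm,G_{n,m})\lesssim_{p,q,\lambda}\Big(\frac{\log(\ee m/n)}{n}\Big)^{\lambda+1/p-1/q}
\]
with probability at least $1-\ee^{-n/2}$.
\end{thmalpha}

The dependence of the constant on $\lambda$ is not displayed in the statement in \cite{HPS}. It is present in the proof there and cannot be avoided, see Remark~\ref{rem:lambda}.

\subsection{Comparison with earlier proofs -- discussion}

In \cite{HPS}, the bound for $p\ge 1$ is obtained by inserting a mean width estimate into Gordon's theorem, which in turn rests on the Gaussian min-max comparison inequality and on concentration of measure. The bound for $p\le 1$ is proved separately, using the restricted isometry property and the analysis of $\ell_p$-minimization from \cite{FPRU}. Gordon's theorem can be exchanged for other versions of the low $M^*$-estimate. The one in \cite{PT1986} combines Sudakov's inequality, a net and concentration. Probably the lightest route so far is the small-ball method, see Mendelson \cite{Men14} and Tropp \cite{Tro15}. To reach exponentially high probability, it uses symmetrization of empirical processes, the contraction principle and the bounded differences inequality.

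These tools serve to show that the matrix annihilates no long vector of the body, which is a statement about infinitely many vectors at once. We look at a single vector instead, namely a longest one in the section. It is determined by $G_{n,m}$, so an additional independent row acts on it as on a fixed vector. Hence the image of the body in $\IR^{n+1}$ is long in the last coordinate direction. By rotation invariance this direction is typical, and so the image has large mean volume. An upper bound on that volume finishes the proof. Everything is proved below from Fubini's theorem, polar coordinates and the inequalities of H\"older, Minkowski, Jensen and Markov.

The contribution of this note is that argument, Proposition~\ref{pro:moment}, which we have not found in the literature. It has several relatives. Polar integration followed by Markov's inequality is the scheme of Szarek's volume ratio argument \cite{Sza78}, developed further by Klartag \cite{Kla04} and by Klartag and Vershynin \cite{KV07}. In those works one integrates in the ambient space and in the section, whereas we integrate in an $(n+1)$-dimensional image. Small sections were obtained from volumes of projections by Milman and Pisier \cite{MP87} and by Giannopoulos and E.~Milman \cite{GM14}. The mean volume of a Gaussian image is a multiple of an intrinsic volume by Tsirelson's formula \cite{Tsi86}; for recent work on intrinsic volumes and on low-dimensional sections, see Mourtada \cite{Mou26}. The remaining ingredients are known and are credited where they appear.

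\subsection*{Organization of the paper}

Section~\ref{sec:convex} contains the volume argument and the proof of Theorem~\ref{thm:A}. In Section~\ref{sec:quasi} we deduce Theorem~\ref{thm:B} from it.

\section{An upper bound via one additional row -- the case $1\le p\le\infty$}
\label{sec:convex}

We first bound a moment of the radius for an arbitrary symmetric convex body and then specialize to truncated $\ell_p$-ellipsoids.

\subsection{A moment estimate for random sections}

Let $\mu$ be the uniform probability measure on the unit sphere of $\IR^N$. For a convex body $A\subset\IR^N$ containing the origin, write
\[
h_A(\theta):=\max_{x\in A}\langle x,\theta\rangle,\qquad
r_A(\theta):=\max\{t:t\theta\in A\},\qquad
M^*(A):=\int h_A\,\dd\mu .
\]
With $1$ in place of $4$, the next lemma is Urysohn's inequality. Since the constant does not matter to us, its classical proof by Steiner symmetrization (see \cite[Chapter 1]{AGM}) can be stopped after $N$ steps.

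\begin{lemma}\label{lem:volume}
Every convex body $A\subset\IR^N$ containing the origin satisfies
\[
\int r_A^N\,\dd\mu=\frac{\vol(A)}{\vol(\IB_2^N)}\le\big(4M^*(A)\big)^N.
\]
\end{lemma}

\begin{proof}
The equality is integration in polar coordinates. Let $R_i$ be the reflection in $e_i^\perp$. Replace each chord $[a,b]$ of $A$ in direction $e_i$ by the centered chord $[\frac{a-b}{2},\frac{b-a}{2}]$. This gives a convex body of the same volume. It lies in $\frac12(A+R_iA)$, so $M^*$ has not increased. It is invariant under $R_i$ and under every $R_j$ which preserved $A$. Doing this for $i=1,\dots,N$, we arrive at a body $B$, invariant under all sign changes, with $\vol(B)=\vol(A)$ and $M^*(B)\le M^*(A)$.

For $x\in B$, the invariance gives $h_B(\theta)\ge\sum_i|x_i\theta_i|$, and therefore
\[
M^*(A)\ge\|x\|_1\int|\theta_1|\,\dd\mu(\theta)
=\|x\|_1\frac{\IE|g_1|}{\IE\|g\|_2}
\ge\|x\|_1\sqrt{\frac{2}{\pi N}}.
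\]
Thus $B\subset\sqrt{\pi N/2}\,M^*(A)\,\IB_1^N$. Now $\vol(\IB_1^N)=2^N/N!\le(2\ee/N)^N$, while the inscribed cube shows that $\vol(\IB_2^N)\ge(2/\sqrt N)^N$. The claim follows since $\ee\sqrt{\pi/2}<4$.
\end{proof}

The following proposition takes the place of Gordon's theorem.

\begin{proposition}\label{pro:moment}
Let $K=-K$ be a convex body in $\IR^m$, let $1\le n<m$ and put $N:=n+1$. Then, for every $L>0$,
\[
\big(\IE\,\rad(K,G_{n,m})^N\big)^{1/N}\le\frac{4L}{\gamma_N}\,\IE\,\ee^{h_K(g)/L}.
\]
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_n$ be the rows of $G_{n,m}$. Append an independent standard Gaussian row $X_N$ and call the resulting matrix $\Gamma$. Since $N\le m$, the image $A:=\Gamma K$ is almost surely a convex body in $\IR^N$. A vector $\Gamma x$ is a multiple of $e_N$ precisely when $x\in\ker G_{n,m}$, so
\[
r_A(e_N)=\max\big\{|\langle X_N,x\rangle|:x\in K\cap\ker G_{n,m}\big\}.
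\]
Fix $G_{n,m}$ and a longest vector $x$ in the section. Then $\langle X_N,x\rangle$ is a centered Gaussian variable with standard deviation $\rad(K,G_{n,m})$. Integrating first over $X_N$ and then over $G_{n,m}$, we get
\begin{equation}\label{eq:row}
\gamma_N^N\,\IE\,\rad(K,G_{n,m})^N\le\IE\,r_A(e_N)^N.
\end{equation}

For every orthogonal $N\times N$ matrix $U$, the matrices $U\Gamma$ and $\Gamma$ have the same distribution. Hence the distribution of $r_A(\theta)$ is the same for all unit vectors $\theta$, and Lemma~\ref{lem:volume} yields
\begin{equation}\label{eq:polar}
\IE\,r_A(e_N)^N=\IE\int r_A^N\,\dd\mu\le4^N\,\IE\,M^*(A)^N.
\end{equation}

Finally, let $u_1,\dots,u_N$ be a uniformly distributed orthonormal basis of $\IR^N$, independent of $\Gamma$. Each $u_i$ has distribution $\mu$, so
\[
M^*(A)=\IE_u\,\frac1N\sum_{i=1}^N h_K(\Gamma^{\top}u_i).
\]
For each fixed basis, the $\Gamma^\top u_i$ are independent standard Gaussian vectors. By Jensen's inequality and the bound $t\le L\ee^{t/L}$,
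\begin{equation}\label{eq:basis}
\IE\,M^*(A)^N\le\IE\Big(\frac1N\sum_{i=1}^Nh_K(X_i)\Big)^N
\le L^N\,\IE\prod_{i=1}^N\ee^{h_K(X_i)/L}
=\big(L\,\IE\,\ee^{h_K(g)/L}\big)^N.
\end{equation}
Combining \eqref{eq:row}, \eqref{eq:polar} and \eqref{eq:basis} proves the proposition.
\end{proof}

\subsection{An exponential moment for $\cEpm\cap\ro\IB_2^m$}

As in \cite{HKNPU,HPS}, we intersect the ellipsoid with a Euclidean ball and let the ball control the first $k$ coordinates. For $p=1$ we use soft thresholding, a familiar device in computations of Gaussian widths (see, e.g., \cite{CRPW}).

\begin{lemma}\label{lem:exp}
Let $1\le p\le\infty$ and $1\le k<m$. With $S_k$ as in \eqref{eq:Sk}, put $\ro:=S_k/\sqrt k$ and $K:=\cEpm\cap\ro\IB_2^m$. Then
\[
\IE\,\ee^{h_K(g)/(2S_k)}\lesssim1.
\]
\end{lemma}

\begin{proof}
Let $\tau_j:=0$ for $j\le k$ and $\tau_j:=2\sqrt{\log(j/k)}$ for $j>k$, and define
\[
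Z:=\Big(\sum_{j=1}^m(|g_j|-\tau_j)_+^2\Big)^{1/2},\qquad
Y:=\begin{cases}
2&:\,p=1,\\
S_k^{-1}\big(\sum_{j>k}|\sigma_jg_j|^{p^*}\big)^{1/p^*}&:\,p>1.
\end{cases}
\]
H\"older's inequality shows that $\langle g,x\rangle\le\ro Z+S_kY$ for all $x\in K$. Indeed, for $p=1$ use $|g_j|\le(|g_j|-\tau_j)_++\tau_j$ and $\sigma_j\tau_j\le 2S_k$, and for $p>1$ split the sum into $j\le k$ and $j>k$. Thus $h_K(g)/S_k\le Z/\sqrt k+Y$, and by convexity it suffices to bound $\IE\,\ee^{Z/\sqrt k}$ and $\IE\,\ee^Y$.

For $\tau\ge0$ we have
\[
\IE\,\ee^{(|g_1|-\tau)_+^2/4}
\le1+\sqrt{\frac2\pi}\int_0^\infty\ee^{t^2/4-(t+\tau)^2/2}\,\dd t
\le1+\sqrt2\,\ee^{-\tau^2/2}.
\]
Since $\sum_j\ee^{-\tau_j^2/2}=k+\sum_{j>k}(k/j)^2\le2k$, independence gives $\IE\,\ee^{Z^2/4}\le\ee^{3k}$. From $Z/\sqrt k\le1+Z^2/(4k)$ and Jensen's inequality we obtain $\IE\,\ee^{Z/\sqrt k}\le\ee^4$.

It remains to consider $Y$ for $p>1$. For $s\in\IN$, the triangle inequality in $L_s$, applied to the sum $Y^{p^*}$, yields
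\[
(\IE Y^s)^{1/s}\le(\IE Y^{sp^*})^{1/(sp^*)}\le\frac{\gamma_{sp^*}}{\sqrt{p^*}}\lesssim\sqrt s.
\]
As $s!\ge(s/\ee)^s$, it follows that $\IE\,\ee^Y=\sum_{s\ge0}\IE Y^s/s!\lesssim1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $1\le k<m$ and take $\ro$ and $K$ as in Lemma~\ref{lem:exp}. A vector of length at least $\ro$ in $\cEpm\cap\ker G_{n,m}$ can be scaled down to one of length $\ro$ in $K\cap\ker G_{n,m}$. So Markov's inequality, Proposition~\ref{pro:moment} with $L=2S_k$, and Lemma~\ref{lem:exp} give
\[
\IP\big[\rad(\cEpm,G_{n,m})\ge\ro\big]
\le\frac{\IE\,\rad(K,G_{n,m})^{n+1}}{\ro^{n+1}}
\le\Big(C\sqrt{\frac kn}\Big)^{n+1}
\]
with an absolute constant $C\ge1$. Choose $c:=1/(2\ee^2C^2)$, $c_1:=\ee^{1/c}$ and $k:=\lceil cn\rceil$. Then $1\le k\le n<m$ and $\ro\le S_k/\sqrt{cn}$. If $n\ge1/c$, then $k\le2cn$ and the probability above is at most $\ee^{-n}$. If $n<1/c$, then $c_1\ee^{-n}>1$ and there is nothing to prove.
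\end{proof}

\begin{remark}
Although we do not need it, the same argument gives the low $M^*$-estimate for all symmetric bodies if one admits the Blaschke--Santal\'o inequality \cite[Chapter 1]{AGM}. For a convex body $A=-A$ in $\IR^N$, this inequality states that $\int r_A^N\,\dd\mu\cdot\int h_A^{-N}\,\dd\mu\le1$. Together with the arithmetic-geometric mean inequality and Jensen's inequality, it implies
\[
\int r_A^N\,\dd\mu\le\Big(\IE_u\,\frac1N\sum_{i=1}^Nh_A(u_i)^{-N}\Big)^{-1}\le\IE_u\prod_{i=1}^Nh_A(u_i).
\]
For $A=\Gamma K$ we get $\IE\int r_A^N\,\dd\mu\le(\IE\,h_K(g))^N$. By Tsirelson's formula, this is the symmetric case of an inequality of Chevet \cite{Che76} and McMullen \cite{McM91} between intrinsic volumes. Now \eqref{eq:row} turns it into
\[
\big(\IE\,\rad(K,G_{n,m})^{n+1}\big)^{1/(n+1)}\le\frac{\IE\,h_K(g)}{\gamma_{n+1}}.
\]
\end{remark}

\section{An upper bound via the cross-polytope -- the case $0<p\le1$}
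\label{sec:quasi}

No further probabilistic argument is needed here. Theorem~\ref{thm:A} for $\IB_1^m$ is the bound of Kashin, Garnaev and Gluskin. As observed by Kashin and Temlyakov \cite{KT07}, this bound prevents a vector in the kernel from being concentrated on its largest coordinates.

\subsection{Decay of the rearranged coordinates}

Let $x_1^*\ge\dots\ge x_m^*$ be the numbers $|x_1|,\dots,|x_m|$ in non-increasing order. The following computation is the one behind \cite[Lemma 4]{HPS}.

\begin{lemma}\label{lem:tail}
Let $0<p\le1$, $\lambda>0$, $\sigma_j=j^{-\lambda}$ and $\alpha:=\lambda+1/p$. For all $x\in\cEpm$, $s\in\IN$ and $p\le t<\infty$,
\[
\sum_{j>s}(x_j^*)^t\lesssim_{p,t,\lambda}s^{1-\alpha t}.
\]
\end{lemma}

\begin{proof}
The $j$ largest coordinates occupy $j$ different positions, so
\[
1\ge\sum_{i=1}^mi^{\lambda p}|x_i|^p\ge(x_j^*)^p\sum_{i=1}^ji^{\lambda p}\ge(x_j^*)^p\,\frac{j^{\alpha p}}{\alpha p}.
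\]
Thus $x_j^*\le(\alpha p)^{1/p}j^{-\alpha}$. Since $\alpha t>1$, summation over $j>s$ gives the claim.
\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem~\ref{thm:A} to $\IB_1^m$, for which $S_k^2=\log(m/k)\lesssim\log(\ee m/n)$. We obtain an absolute constant $C_0\ge1$ such that, with probability at least $1-c_1\ee^{-n}$,
\begin{equation}\label{eq:kgg}
\|x\|_2\le C_0\sqrt{\frac{\log(\ee m/n)}{n}}\,\|x\|_1\qquad\text{for all }x\in\ker G_{n,m}.
\end{equation}
Put $D:=\max\{4C_0^2,2\log c_1\}$ and $s:=\lfloor n/(D\log(\ee m/n))\rfloor$. The assumption on $n$ ensures that $1\le s\le n$, that $s\asymp n/\log(\ee m/n)$ and that $c_1\ee^{-n}\le\ee^{-n/2}$.

Suppose that \eqref{eq:kgg} holds and let $x\in\cEpm\cap\ker G_{n,m}$. Then
\[
\|x\|_2\le\frac{\|x\|_1}{2\sqrt s}\le\frac{\|x\|_2}{2}+\frac{1}{2\sqrt s}\sum_{j>s}x_j^*,
\]
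so Lemma~\ref{lem:tail} with $t=1$ gives $\|x\|_2\lesssim_{p,\lambda}s^{1/2-\alpha}$. By H\"older's inequality on the $s$ largest coordinates and Lemma~\ref{lem:tail} with $t=q$,
\[
\|x\|_q^q\le s^{1-q/2}\|x\|_2^q+\sum_{j>s}(x_j^*)^q\lesssim_{p,q,\lambda}s^{1-\alpha q}.
\]
Taking $q$-th roots completes the proof.
\end{proof}

\begin{remark}\label{rem:lambda}
For $m=n+1$ the kernel is a uniformly distributed line, so $\rad_q(\cEpm,G_{n,m})$ is distributed as $\|g\|_q/\|(j^\lambda g_j)_{j=1}^m\|_p$. Chebyshev's inequality, applied to both sums, shows that
\[
n^{\lambda+1/p-1/q}\,\rad_q(\cEpm,G_{n,m})\longrightarrow(1+\lambda p)^{1/p}\,\gamma_q/\gamma_p
\]
in probability as $n\to\infty$, while $\log(\ee m/n)\to1$. Hence the constant in Theorem~\ref{thm:B} has to grow with $\lambda$.
\end{remark}

\end{document}
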